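\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\skp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\length}{length}

\title{Sharp Existence Criteria\\ for Minimum Action Curves\\ of Degenerate Finsler Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S(\gamma)=\int_\gamma\ell(z,dz)$ be a geometric action on curves in $\R^n$, where $\ell$ may vanish along a drift vector field. Heymann gave criteria for the existence of minimizers, which yield finite length at saddle points only for $n=2$. We obtain minimizers of finite length in every dimension. His admissible manifolds are replaced by a condition that is necessary and sufficient for short local minimizers, and his H\"older condition by a sharp Dini condition. For confining large deviation actions with hyperbolic equilibria, we show that minimizers exist between all pairs of points if and only if every limit point of the drift is an equilibrium. This holds for all such drifts in the plane and for generic ones in any dimension, and it fails for some drift in each dimension $n\geq3$. Finally, for smooth Hamiltonians we decide when a minimizer leads from an attractor to a surrounding closed chain of flowlines. The answer depends only on the eigenvalue ratios at the saddles. If these are all equal, a minimizer exists exactly when the ratio is at most $1/2$.
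\end{abstract}

\tableofcontents

\part{Results}

\section{Introduction}

\paragraph{Geometric Actions and Their Minimizers.}
Let $\ell(x,y)\geq0$ be continuous, and convex and positively homogeneous of degree one in $y$. We want to minimize
\[
 S(\gamma)=\int_\gamma\ell(z,dz)
\]
among the curves that lead from a set $A_1$ to a set $A_2$. The main example is
\begin{equation}\label{lb}
 \ell_b(x,y):=|b(x)||y|-\skp{b(x)}{y},
\end{equation}
where $b$ is a vector field, the \emph{drift}. For this local action the infimum is the Freidlin--Wentzell quasipotential of the stochastic differential equation (SDE) $dX=b(X)\,dt+\sqrt\eps\,dW$, and the minimizers are the most likely transition curves \cite{FW,HV}. Following the drift costs nothing, so the action does not control the length. A minimizer is called \emph{strong} if it has finite length, and \emph{weak} if it may have infinite length at finitely many places.

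\paragraph{Earlier Work.}
The existence theory for these actions is due to Heymann \cite{H}. He reduces the problem to a local one and solves the latter with \emph{admissible manifolds}, which are compact hypersurfaces that the drift crosses in one direction. At a hyperbolic saddle this gives weak minimizers. It gives strong ones if $n=2$ and $\ell$ satisfies a H\"older condition. He also shows that no minimizer leads to a limit cycle, and that minimizers reach and leave a separatrix at equilibria. Two problems are left open in \cite[Sec.~5]{H}:
\begin{enumerate}
\item Are there strong local minimizers at saddle points when $n>2$?
\item Suppose that a planar basin of attraction is bounded by a closed chain of saddle connections. Does the cheapest way to the chain end at a saddle, or is it an infinite spiral? Do the points of the chain have local minimizers?
\end{enumerate}
Spiralling paths at periodic orbits have since been studied in \cite{LYZ,FSBJ}, but we know of no solution of either problem. For degenerate conformal metrics $\ell=F(x)|y|$, which have no free directions away from the zeros of $F$, see \cite{MS,ZS} for existence and \cite{St,CG} for bounds on the length.

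\paragraph{Existence of Minimizers.}
Theorem~\ref{thm:exist} gives strong minimizers in every dimension, for the whole class of actions and constraints considered in \cite{H}. This answers the first problem. Instead of admissible manifolds we assume the absence of loops of vanishing action, and instead of the H\"older condition we assume a Dini condition. Proposition~\ref{prop:local} and Example~1 show in which sense these assumptions are optimal.

For large deviation actions one would like a necessary and sufficient condition that can be read off the flowline diagram. The natural candidate is that orbits accumulate only at equilibria. Theorem~\ref{thm:flow} shows that this condition is necessary, that it is sufficient in the plane and for generic drifts, and that it is not always sufficient when $n\geq3$.

\paragraph{Properties of Minimizers.}
Proposition~\ref{prop:hit} removes the smoothness assumptions on the noise from the results of \cite{H} on limit cycles and separatrices. Theorem~\ref{thm:chain} then solves the second problem for smooth Hamiltonians. Both alternatives occur, so the flowline diagram does not decide between them. Whether a minimizer exists is determined by the eigenvalues at the saddles, and it does not depend on the noise.

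\paragraph{Origins of the Methods.}
The classes $[x]$ used below are the equivalence classes of Freidlin and Wentzell \cite[Ch.~6]{FW}. They correspond to Ma\~n\'e's static classes; see \cite{FFR,BSW} for the relation to chain recurrence. Our compactness lemma follows the metric approach of \cite{MS,ZS}, and the idea of perturbing a degenerate metric to a nondegenerate one appears in \cite{St}. Constructing a local quasipotential from an invariant manifold of Hamilton's equations is classical \cite{DD}. For smooth Hamiltonians that construction also explains finite length at a hyperbolic equilibrium, but it is not available for the continuous, constrained actions of Theorem~\ref{thm:exist}. Eigenvalue ratios are known to govern the exit near a single saddle \cite{MaS}, and their partial products govern polynomially rare transitions along heteroclinic chains \cite{BCP}.

\paragraph{The Structure of This Paper.}
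Part~I contains the definitions, the results and some examples. All longer proofs are in Part~II.

\paragraph{Notation.}
The state space $D\subseteq\R^n$ is open and connected. Curves are constrained to a connected set $E\subseteq D$ that is closed in $D$. As in \cite{H} we assume that for every $x\in E$ and $\delta>0$, all points of $E$ close enough to $x$ can be joined to $x$ within $E$ by a curve of length at most $\delta$. We write $B_r(x)$ and $\bar B_r(x)$ for open and closed balls, $\hat y:=y/|y|$, and $\length(\gamma|_G):=\int_\gamma\mathbf 1_G\,|dz|$. The flow of $b$ is $\psi(x,t)$. A zero of $b$ is \emph{hyperbolic} if $\nabla b$ has no eigenvalue on the imaginary axis there. Positive constants $c,C$ may change from line to line, and $f\asymp g$ means $cg\leq f\leq Cg$.

\section{Geometric Action Functionals}

\subsection{Curves, Actions and Minimizers}

A \emph{curve} is an oriented rectifiable curve in $E$. A \emph{weak curve} is given by a continuous map $\varphi\colon[0,1]\to E$ that is locally absolutely continuous away from finitely many parameter values.

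\begin{definition}
The class $\G$ consists of the functionals $S(\gamma)=\int_0^1\ell(\varphi,\varphi')\,d\alpha$ on weak curves, where $\ell\in C(D\times\R^n,[0,\infty))$ is convex and positively homogeneous of degree one in its second argument.
\end{definition}

For nonempty $A_1,A_2\subset E$, let $P(A_1,A_2)$ be the problem of minimizing $S$ over the curves from $A_1$ to $A_2$. A curve (weak curve) from $A_1$ to $A_2$ whose action equals the infimum is a \emph{strong} (\emph{weak}) \emph{minimizer}. We denote the infima of $P(x,y)$ and $P(x,A)$ by $d(x,y)$ and $d(x,A)$.

The function $d$ satisfies the triangle inequality. Since $\ell\leq C|y|$ on compact sets, our assumption on $E$ makes $d$ finite and continuous. By continuity, every weak curve from $x$ to $y$ has action at least $d(x,y)$. We call it \emph{minimizing} if equality holds. Weak minimizers and all their subarcs are minimizing.

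We will use the following lower semi-continuity property \cite[Lemma~5(i)]{H}: if uniformly Lipschitz maps $\varphi_k$ converge uniformly to a map $\varphi$ with values in $D$, then $S(\varphi)\leq\liminf S(\varphi_k)$.

\subsection{Drifts and Exact Drifts}

\begin{definition}
A vector field $b\in C^1(D,\R^n)$ is a \underline{drift} of $S\in\G$ if $\ell\geq c\,\ell_b$ over each compact subset of $D$. It is an \underline{exact drift} if $\ell\asymp\ell_b$ over each compact subset of $D$. The constants may depend on the subset.
\end{definition}

The first notion is the one of \cite{H}. The identity
\begin{equation}\label{infform}
 \ell_b(x,y)=\inf_{a>0}\frac{|ay-b(x)|^2}{2a}
\end{equation}
shows that the relation $\ell\asymp\ell_b$ is preserved by $C^1$ changes of coordinates.

The class $\Ham_0\subset\G$ of \cite{H} consists of the actions with
\[
 \ell(x,y)=\max\{\skp{y}{\theta}\mid H(x,\theta)\leq0\}.
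\]
Here $H,H_\theta,H_{\theta\theta}$ are continuous, $H(x,0)=0$, and for each compact $K\subset D$ there is an $m_K>0$ with $H_{\theta\theta}\geq m_KI$ on $K\times\R^n$. An SDE with drift $b$ and positive definite diffusion matrix $\Sigma(x)$ corresponds to $H=\skp{b}{\theta}+\frac12\skp{\theta}{\Sigma\theta}$.

\begin{lemma}
If $S\in\Ham_0$ and $b:=H_\theta(\,\cdot\,,0)$ is $C^1$, then $b$ is an exact drift of $S$.
\end{lemma}
\begin{proof}
The bound $\ell\geq c\,\ell_b$ is \cite[Lemma~9]{H}. For $x\in K$ we have $H\geq\skp b\theta+\frac12m_K|\theta|^2$. Hence $\{H(x,\cdot\,)\leq0\}$ lies in the ball with center $-b/m_K$ and radius $|b|/m_K$, and $\ell\leq\ell_b/m_K$.
\end{proof}

\section{Existence of Minimum Action Curves}

\subsection{Loop-Free Points, Existence Theorem}

\begin{definition}
Let $S\in\G$ and $x\in E$.

(i) $x$ is \underline{regular} if $\ell(x,y)+\ell(x,-y)>0$ for all $y\neq0$.

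(ii) $x$ is \underline{tame} if it is a hyperbolic zero of some drift of $S$, and if $\sigma(r)/r^2$ is integrable near $r=0$, where
\[
 \sigma(r):=\sup\{d(w,x)+d(x,w)\mid w\in E\cap\bar B_r(x)\}.
\]

(iii) The \underline{class} of $x$ is $[x]:=\{y\in E\mid d(x,y)=d(y,x)=0\}$. We call $x$ \underline{loop-free} if $[x]=\{x\}$.
\end{definition}

A point is regular whenever some drift does not vanish there. A hyperbolic zero $x$ is tame if the points $w\in E$ near $x$ can be joined to $x$ by curves of length at most $C|w-x|$, and if near $x$
\begin{equation}\label{dini}
 \ell(w,y)\leq\omega(|w-x|)\,|y|,\qquad \omega\text{ nondecreasing},\qquad\int_0^1\frac{\omega(r)}r\,dr<\infty.
\end{equation}
Indeed, then $\sigma(r)\leq2Cr\,\omega(Cr)$. The conditions for strong minimizers in \cite[Prop.~4]{H} are the case $\omega(r)=Cr^\delta$.

\begin{theorem}[Existence Theorem]\label{thm:exist}
Let $S\in\G$, in any dimension $n$, and let $A_1,A_2\subset E$ be closed in $D$.

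(i) Suppose that $P(A_1,A_2)$ has a minimizing sequence inside a compact set $K\subset E$, and that all but finitely many points of $K$ are regular and loop-free. Then $P(A_1,A_2)$ has a weak minimizer in $K$.

(ii) A weak minimizer each of whose points is regular or tame is a strong minimizer.
\end{theorem}
\begin{proof} See Section~\ref{sec:existproof}. \end{proof}

Let us say that $x$ has \emph{short local minimizers} if for every $\delta>0$ and all $x_1,x_2\in E$ close enough to $x$, the problem $P(x_1,x_2)$ has a minimizer of length at most $\delta$. This is the property through which all strong local minimizers are obtained in \cite{H}; see Remark~2(ii) there.

\begin{proposition}\label{prop:local}
A regular or tame point has short local minimizers if and only if it is loop-free.
\end{proposition}
\begin{proof} See Section~\ref{sec:existproof}. \end{proof}

To compare this with \cite{H}, note first that
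\begin{equation}\label{spheres}
 \text{if $[x]\neq\{x\}$, then $[x]$ meets every sufficiently small sphere around $x$.}
\end{equation}
Indeed, take closed curves through $x$ and a fixed $y\in[x]\setminus\{x\}$ whose actions tend to zero. Any limit of points at which they cross the sphere lies in $[x]$.

An \emph{admissible manifold} is a compact set $M=f^{-1}(\{0\})$, where $f\in C(D,\R)$ is $C^1$ near $M$ and $\skp{\nabla f}{b}>0$ on $M$. It is shown in \cite[Prop.~3 and Sec.~6.5]{H} that a point of $E$ has short local minimizers if its orbit meets an admissible manifold.

\begin{corollary}\label{cor:saddle}
Let $x\in E$ be a hyperbolic zero of a drift, and suppose that every nonconstant orbit in its stable or unstable manifold meets an admissible manifold. Then $x$ is loop-free. If $x$ is tame, it has short local minimizers. In particular, the assumption $n=2$ can be deleted from \cite[Prop.~4(ii)]{H}.
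\end{corollary}
\begin{proof}
Let $N$ be the union of all orbits that meet an admissible manifold. It is open and invariant, and the points of $N\cap E$ are loop-free by Proposition~\ref{prop:local}. By \eqref{spheres} it suffices to show that $N$ contains a punctured neighborhood of $x$.

Suppose that $w_k\to x$ with $w_k\notin N\cup\{x\}$. These points are not on the stable manifold, so their orbits first reach a fixed small sphere around $x$ at times $t_k\to\infty$. A limit of the points $\psi(w_k,t_k)$ lies on the unstable manifold and hence in $N$. Thus $w_k\in N$ for some $k$, a contradiction.
\end{proof}

\paragraph{Example 1: The Dini condition is sharp.}
Let $\omega$ be any continuous nondecreasing function on $[0,1]$ with $\omega(0)=0$, $\omega(r)\geq r$ and $\int_0^1\omega(r)r^{-1}dr=\infty$. On the unit disc $D=E$, with polar coordinates $(r,\phi)$, let $y_r$ and $y_\phi$ be the radial and angular components of $y$. Set $\ell(0,y):=0$ and
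\[
 \ell(w,y):=r|y_\phi|+2\,|\omega(r)y_r-ry_\phi|.
\]
Then $\frac12r|y|\leq\ell\leq5\omega(r)|y|$. So $S\in\G$, all points are loop-free, all points except the origin are regular, and every linear vector field is a drift. Moreover,
\[
 \ell\geq\omega(r)|y_r|+|\omega(r)y_r-ry_\phi|.
\]
A weak curve from $0$ to $x\neq0$ therefore has action at least $\int_0^{|x|}\omega$. Equality holds exactly for the spiral $d\phi/dr=\omega(r)/r^2$, whose length is at least $\int_0^{|x|}\omega(r)r^{-1}dr=\infty$. Hence $P(0,x)$ has no strong minimizer.\hfill$\square$

\subsection{A Criterion in Terms of the Flowline Diagram}

For the rest of Part~I we let $E=D$ and assume that $b$ is an exact drift of $S$. Then orbits have zero action, the regular points are those with $b\neq0$, and all hyperbolic zeros are tame.

To keep minimizing sequences from leaving $D$, we call $S$ \emph{confining} if all sets $\{y\mid d(x,y)\leq M\}$ are compact. For example, \eqref{lb} is confining on $\R^n$ if $\skp{b(x)}{\hat x}\leq-1$ for large $|x|$, because there $\ell_b(x,y)\geq2\skp{\hat x}{y}$ by \eqref{infform}. A \emph{cycle} of $b$ consists of zeros $s_1,\dots,s_m,s_{m+1}=s_1$, $m\geq1$, and nonconstant orbits from each $s_i$ to $s_{i+1}$.

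\begin{theorem}\label{thm:flow}
Let $S$ be confining, with an exact drift $b$ whose zeros are hyperbolic. Consider the following statements.
\begin{enumerate}
\item[(a)] $P(A_1,A_2)$ has a strong minimizer whenever $A_1$ is compact and $A_2$ is closed in $D$.
\item[(b)] $P(x_1,x_2)$ has a weak minimizer for all $x_1,x_2\in D$.
\item[(c)] Every $\alpha$- or $\omega$-limit point in $D$ of an orbit of $b$ is a zero of $b$.
\end{enumerate}
(i) We have $(a)\Leftrightarrow(b)\Rightarrow(c)$.\\
(ii) If $n=2$, or if $b$ has no cycle, then all three statements are equivalent.\\
(iii) For every $n\geq3$ there is an SDE with smooth coefficients on a domain in $\R^n$ whose action satisfies the hypotheses and (c), but not (b).
\end{theorem}
\begin{proof} See Sections~\ref{sec:nocycle}--\ref{sec:counter}. \end{proof}

There is no cycle if the stable and unstable manifolds of the zeros intersect transversally, since the unstable dimension then drops along each connection. By the Kupka--Smale theorem this is the generic case. In the plane, part~(ii) gives minimizers even in the presence of cycles, as long as (c) holds.

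\begin{remark}
For drifts without cycles, our proof of $(b)\Leftrightarrow(c)$ only requires the zeros to be isolated. For (a) this is not enough. For the planar drift $\dot r=-r^3$, $\dot\phi=1$, the only weak minimizer from $x\neq0$ to $0$ is the orbit of $x$, which has infinite length.
\end{remark}

\section{Properties of Minimum Action Curves}

\subsection{How to Reach an Invariant Set}

The next two statements are proved in \cite[Cor.~2 and Thm.~2]{H} for actions in $\Ham_0$ with continuous derivatives $H_x$, $H_{x\theta}$ and $H_{x\theta\theta}$. They hold for every action with an exact drift, in particular for SDEs with a merely continuous diffusion matrix.

\begin{proposition}\label{prop:hit}
Let $A$ be closed in $D$ and invariant under the flow, and let $x\notin A$. Then every weak minimizer of $P(x,A)$ first meets $A$ at a zero of $b$.
\end{proposition}
\begin{proof} See Section~\ref{sec:tools}. \end{proof}

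\begin{corollary}
Let $B_1,B_2$ be the basins of two distinct asymptotically stable zeros $x_1,x_2$, and let $X:=\partial B_1\cap\partial B_2\cap D$. Let $A_1\subset B_1$ and $x_2\in A_2\subset B_2$. If a weak minimizer of $P(A_1,A_2)$ lies in $B_1\cup B_2\cup X$, then its first and last points in $X$ are zeros of $b$.
\end{corollary}
\begin{proof}
The set $X$ is closed in $D$ and invariant, and $d(\,\cdot\,,x_2)=0$ on $X$. So the arc up to the first point in $X$ minimizes $P(A_1,X)$, and Proposition~\ref{prop:hit} applies. The remaining arc has zero action. If its last point in $X$ were regular, it would go on along the orbit of that point and thus stay in $X$.
\end{proof}

\subsection{How to Reach a Closed Chain of Flowlines}

Let $n=2$, let $S\in\Ham_0$ be given by a Hamiltonian $H\in C^\infty$, and let $b=H_\theta(\,\cdot\,,0)$. Let $L\subset D$ be a Jordan curve that consists of distinct hyperbolic saddles $s_1,\dots,s_m$, $m\geq1$, and of orbits from $s_i$ to $s_{i+1}$, with indices taken modulo $m$. Assume that the region $\Omega$ inside $L$ is the basin of a hyperbolic attractor $x_0$. This is the situation of \cite[Fig.~8(b)]{H}. Denote the eigenvalues of $\nabla b(s_i)$ by $-\lambda_i<0<\mu_i$, and set
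\[
 \rho_i:=\frac{\lambda_i}{\mu_i},\qquad R_i:=\max_{0\leq j<m}\rho_i\rho_{i+1}\cdots\rho_{i+j}.
\]

\begin{theorem}\label{thm:chain}
Let $x\in\Omega$.

(i) Every weak minimizer of $P(x,L)$ first meets $L$ at a saddle $s_i$ with $R_i\leq\frac12$.

(ii) If $\min_iR_i\leq\frac12$, then $P(x,L)$ has a strong minimizer.

(iii) If $\min_iR_i>\frac12$, then $P(x,L)$ has no weak minimizer. Instead, there is a locally rectifiable path in $\Omega$ that starts at $x$, has total action $d(x,L)$, and approaches $L$ while going around it infinitely often in the direction of the flow.

(iv) No point of $L$ has local minimizers: for $z\in L$ and $w\in\Omega\setminus\{x_0\}$, the problem $P(z,w)$ has no weak minimizer.
\end{theorem}
\begin{proof} See Section~\ref{sec:chain}. \end{proof}

Informally, a curve that misses the stable manifold of $s_i$ by a distance $h$ saves an action of order $h$. It then passes the following saddles at the distances $h^{\rho_i},h^{\rho_i\rho_{i+1}},\dots$ from $L$, and joining $L$ costs the square of the distance. So one has to compare $h$ with $h^{2R_i}$.

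\paragraph{Example 2.}
For $0<a<1$ consider the drift
\[
 b(w)=\big((1-w_1^2)(-w_2-aw_1),\ (1-w_2^2)(w_1-aw_2)\big).
\]
On $\Omega=(-1,1)^2$ the function $-\log(1-w_1^2)-\log(1-w_2^2)$ has the derivative $-2a|w|^2$ along the flow. Hence $\Omega$ is the basin of the origin. Its boundary $L$ is a chain of four saddles, each with $\rho_i=(1-a)/(1+a)$. For every smooth nondegenerate noise, a minimizer from the origin to $L$ therefore exists if and only if $a\geq\frac13$.\hfill$\square$

\section{Conclusions}

Minimizers pass tame equilibria in finite length in every dimension. For large deviation actions with hyperbolic equilibria, existence is therefore a question about the recurrence of the drift. We have answered it for all confining planar systems and for confining systems without cycles, and we have found the exact threshold for escape to a planar chain of saddles.

\paragraph{Open Problems.}
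We have not classified the drifts with cycles in dimension $n\geq3$ for which all minimizers exist. Also, Theorem~\ref{thm:chain} is proved for smooth Hamiltonians only. We do not know how much smoothness its borderline case $\min_iR_i=\frac12$ requires.

\part{Proofs}

\section{The Existence Theorem}

\subsection{Local Bounds on the Length}

\begin{lemma}\label{lem:local}
(i) If $x$ is regular, there are $r_0,C>0$ and $\nu\in\R^n$ such that
\begin{equation}\label{reg}
 |y|\leq C\ell(w,y)+\skp\nu y\qquad\text{for }w\in\bar B_{r_0}(x),\ y\in\R^n.
\end{equation}
(ii) If $x$ is a hyperbolic zero of a drift, there are $r_0,C>0$ and a quadratic form $Q$ such that
\begin{equation}\label{hyp}
 |w-x||y|\leq C\ell(w,y)+\skp{\nabla Q(w-x)}y\qquad\text{for }w\in\bar B_{r_0}(x),\ y\in\R^n.
\end{equation}
If $x$ is an attractor, then $Q$ is negative definite.
\end{lemma}
\begin{proof}
(i) The zero set of $\ell(x,\cdot\,)$ is a closed convex cone that contains no line. So there is a $\nu$ with $\skp\nu y\geq2|y|$ on it. On the compact set of unit vectors with $\skp\nu y\leq\frac32$, the function $\ell(x,\cdot\,)$ is bounded away from zero. For large $C$ we thus have $C\ell(x,y)+\skp\nu y\geq\frac32$ for all unit vectors $y$. Continuity and homogeneity give \eqref{reg}.

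(ii) Let $B:=\nabla b(x)$, split $\xi=\xi_s+\xi_u$ along the stable and unstable subspaces of $B$, and take the Lyapunov form
\[
 Q(\xi):=\int_0^\infty\big(|e^{-tB}\xi_u|^2-|e^{tB}\xi_s|^2\big)\,dt.
\]
Then $\skp{\nabla Q(\xi)}{B\xi}=|\xi_u|^2+|\xi_s|^2\geq\frac12|\xi|^2$. For $w\neq x$ near $x$, the vectors $\nu:=\nabla Q(w-x)$ and $b=b(w)$ therefore satisfy $|\nu|\asymp|b|\asymp|w-x|$ and $\skp{\hat\nu}{\hat b}\geq\delta$ for a fixed $\delta>0$. For $y\neq0$ we get
\[
 \skp{\hat\nu}{\hat y}\geq\delta-|\hat y-\hat b|\geq\frac\delta2-\frac{|\hat y-\hat b|^2}{2\delta}
 =\frac\delta2-\frac{\ell_b(w,y)}{\delta|b||y|}.
\]
Multiply by $|\nu||y|$, use $\ell_b\leq C\ell$, and replace $Q$ by a large multiple.
\end{proof}

The last terms in \eqref{reg} and \eqref{hyp} are exact differentials. When we integrate along a weak curve, they contribute only through its endpoints. In particular, a weak curve of finite action has finite length near each parameter value at which it is at a regular point.

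\begin{lemma}\label{lem:length}
If $x$ is tame, then for small $r$ every minimizing weak curve $\gamma\subset\bar B_r(x)$ satisfies
\[
 \length(\gamma)\leq C\Big(r+\int_0^{2r}\frac{\sigma(t)}{t^2}\,dt\Big).
\]
\end{lemma}
\begin{proof}
Let $r_k:=2^{-k}r$ for $k\geq0$. If $\gamma$ meets $\bar B_{r_k}(x)$, let $w$ and $w'$ be its first and last points in this ball. The arc between them has the action $d(w,w')\leq d(w,x)+d(x,w')\leq2\sigma(r_k)$. Integrating \eqref{hyp} along this arc gives
\[
 r_{k+1}\length\big(\gamma|_{\{r_{k+1}<|z-x|\leq r_k\}}\big)\leq C\big(\sigma(r_k)+r_k^2\big).
\]
Now divide by $r_{k+1}$, use $\sigma(r_k)/r_k\leq2\int_{r_k}^{2r_k}\sigma(t)t^{-2}dt$, and sum over $k$. The set $\{\varphi=x\}$ contributes no length, because $\varphi'=0$ almost everywhere on it.
\end{proof}

\begin{lemma}\label{lem:trap}
For $x\in E$ and $0<\eps<r$ with $\bar B_r(x)\subset D$, consider the following property of a family $\mathcal C$ of curves:
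\begin{equation}\label{trap}
 \text{every $\gamma\in\mathcal C$ with endpoints in $\bar B_\eps(x)$ and $S(\gamma)\leq\eps$ lies in $B_r(x)$.}
\end{equation}
(i) If $x$ is loop-free, then for each such $r$ there is an $\eps$ for which \eqref{trap} holds for all curves.\\
(ii) Let $x$ be regular, let $r\leq r_0$, and let $\mathcal C$ be closed under taking subarcs. Then \eqref{trap} implies $\length(\gamma|_{\bar B_\eps(x)})\leq C(1+S(\gamma))$ for all $\gamma\in\mathcal C$.
\end{lemma}
\begin{proof}
(i) On the compact set $E\cap\partial B_r(x)$ we have $d(x,\cdot\,)+d(\,\cdot\,,x)\geq c>0$. A curve from $x_1$ to $x_2$ through this set has action at least $c-d(x,x_1)-d(x_2,x)$. For small $\eps$ this exceeds $\eps$.

(ii) Cut $\gamma$ into at most $1+S(\gamma)/\eps$ arcs of action at most $\eps$. In each of them, the part between the first and the last visit to $\bar B_\eps(x)$ lies in $B_r(x)$. By \eqref{reg} its length is at most $C\eps+2|\nu|\eps$.
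\end{proof}

\subsection{A Compactness Lemma}

\begin{lemma}\label{lem:compact}
Let $\gamma_k$ be curves in a compact set $K\subset E$, and let $F\neq\varnothing$ be finite. Suppose that for each $j\in\mathbb N$
\[
 M_j:=\sup_k\length\big(\gamma_k|_{\{\dist(\cdot,F)\geq1/j\}}\big)<\infty.
\]
Then there is a weak curve $\gamma\subset K$ with $S(\gamma)\leq\liminf S(\gamma_k)$ whose start and end points are the limits of those of a subsequence.
\end{lemma}
\begin{proof}
We may assume that $S(\gamma_k)$ converges in $[0,\infty]$. The function
\[
 g:=\sum_{j\geq1}\frac{2^{-j}}{1+M_j}\min\big\{1,(\dist(\,\cdot\,,F)-1/j)_+\big\}
\]
is continuous and positive outside $F$, and $\int_{\gamma_k}g\,|dz|\leq1$. Let $g_k:=g+(1+\length(\gamma_k))^{-1}$. Parameterize $\gamma_k$ on $[0,1]$ so that $g_k(\varphi_k)|\varphi_k'|$ is constant. This constant is at most $2$.

Consider an arc whose endpoints are at least $\delta$ apart. Projecting onto the line through these endpoints, we see that it has length at least $\delta/2$ outside the $\delta/(4\#F)$-neighborhood of $F$. There $g$ has a positive lower bound. Hence the $\varphi_k$ are equicontinuous, and a subsequence converges uniformly to some $\varphi$.

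On each compact interval on which $\varphi$ avoids $F$, the $\varphi_k$ are eventually uniformly Lipschitz. So $\varphi$ is locally Lipschitz on $\{\varphi\notin F\}$. Lower semi-continuity, applied to finite unions of such intervals, gives
\[
 \int_{\{\varphi\notin F\}}\ell(\varphi,\varphi')\,d\alpha\leq\lim S(\gamma_k).
\]
Finally, for each $x\in F$ in turn, replace $\varphi$ by the constant $x$ between its first and last visits to $x$. Afterwards each point of $F$ has an interval or the empty set as its preimage, and we have the desired weak curve.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:exist} and Proposition \ref{prop:local}}\label{sec:existproof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
(i) Let $F\neq\varnothing$ be a finite set containing the exceptional points. By Lemma~\ref{lem:trap}, each point of $K\setminus F$ has a neighborhood in which the curves of the minimizing sequence have bounded lengths. Finitely many of these neighborhoods cover $K\cap\{\dist(\,\cdot\,,F)\geq1/j\}$. So Lemma~\ref{lem:compact} yields a weak minimizer.

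(ii) The minimizer has finite action, and its subarcs are minimizing. By \eqref{reg} or Lemma~\ref{lem:length}, every parameter value has a neighborhood on which the length is finite. Now use the compactness of $[0,1]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Let $x$ be loop-free, let $r$ be small, and take $\eps$ from Lemma~\ref{lem:trap}(i). If $x_1,x_2$ are close enough to $x$, then $d(x_1,x_2)<\eps$, and so $P(x_1,x_2)$ has a minimizing sequence in $B_r(x)$. By Lemma~\ref{lem:local} we can apply Lemma~\ref{lem:compact} with $F=\{x\}$, which gives a weak minimizer in $\bar B_r(x)$. By \eqref{reg} or Lemma~\ref{lem:length}, its length has a bound that tends to zero with $r$.

Conversely, suppose that $x$ has short local minimizers and that $[x]\neq\{x\}$. By \eqref{spheres} there are points $z\in[x]\setminus\{x\}$ arbitrarily close to $x$. Short minimizers from $x$ to $z$ and back form a nonconstant closed curve in $B_{r_0}(x)$ with zero action. Integrating \eqref{reg} or \eqref{hyp} along it gives a contradiction.
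\end{proof}

\section{Actions with an Exact Drift}

From now on $E=D$, and $b$ is an exact drift of $S$.

\subsection{Curves with Small Action; Proof of Proposition \ref{prop:hit}}\label{sec:tools}

Away from the zeros of $b$, a curve has a \emph{natural parameterization} $\chi$ with $|\dot\chi|=|b(\chi)|$. It satisfies $\ell_b(\chi,\dot\chi)=\frac12|\dot\chi-b(\chi)|^2$. Since $b$ is locally Lipschitz, reaching a zero takes infinite time. This has two consequences, which also hold with time reversed.
\begin{enumerate}
\item[(Z)] A weak curve with zero action that starts at a regular point $z$ follows the orbit of $z$. Either it ends on the forward orbit of $z$, or this orbit converges to a zero of $b$.
\item[(S)] Let $S(\gamma_k)\to0$, and let the start points converge to a regular point $z$ whose orbit exists on $[0,T]$. Then $|\chi_k(t)-\psi(z,t)|\to0$ uniformly for those $t\in[0,T]$ at which $\gamma_k$ has not yet ended.
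\end{enumerate}
For (S), apply Gronwall's inequality in a compact neighborhood of $\psi(z,[0,T])$ that contains no zero of $b$. There $\|\dot\chi_k-b(\chi_k)\|_{L^2}^2\leq CS(\gamma_k)$.

\begin{lemma}\label{lem:follow}
Let $d(z,x)=0$ and $z\neq x$.

(i) If $b(z)\neq0$, then $d(\psi(z,t),x)=0$ for small $t>0$.

(ii) Let $b(z)=0$, and assume that $b$ has isolated zeros and satisfies condition (c) of Theorem~\ref{thm:flow}. Let $G\subset D$ be compact, with $z\in G$ and $x\notin G$. Then there is a point $z'\notin G$ with $d(z,z')=d(z',x)=0$ whose backward orbit converges to a zero in $G$.
\end{lemma}
\begin{proof}
Take curves $\gamma_k$ from $z$ to $x$ with $S(\gamma_k)\to0$. Part (i) follows from (S) and the continuity of $d$.

For (ii), choose $\delta>0$ so that the closed $\delta$-neighborhood $N$ of $G$ lies in $D\setminus\{x\}$ and contains no zeros outside $G$. Let $z'$ be a limit of the first points of the $\gamma_k$ at distance $\delta$ from $G$. Then $d(z,z')=d(z',x)=0$. The arcs before these points lie in $N$, and they have infinite duration since $b(z)=0$. By (S), the backward orbit of $z'$ stays in $N$. Its limit set is connected and consists of zeros, so it is a single zero in $G$.
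\end{proof}

Near a regular point $z$ choose $C^1$ flow box coordinates $w=(t,h)\in\R\times\R^{n-1}$, in which $z=0$ and $b=(1,0)$. In these coordinates $\ell\asymp|y|-y_1$. Fix a small $\tau>0$. For $w$ near $0$, the straight segment from $w$ to $(\tau,0)$ has action at most $C|h|^2$. Thus
\begin{equation}\label{merge}
 d\big(w,\psi(z,\tau)\big)\leq C|h|^2\leq C|w-z|^2.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:hit}]
Suppose that the first point $z$ in $A$ is regular. In the coordinates above, let $w=(t,h)$ be a point of the minimizer shortly before $z$. Then $h\neq0$, because the orbit of $z$ lies in $A$. The arc from $w$ to $z$ has action at least
\[
 c\,(|w|+t)\geq c\,(|w|-|t|)\geq\frac{c\,|h|^2}{2|w|}.
\]
By minimality and \eqref{merge}, its action is at most $C|h|^2$. These bounds contradict each other as $w\to z$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:flow}: Necessity, and Drifts without Cycles}\label{sec:nocycle}

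\begin{proof}[Proof of part (i)]
Clearly (a) implies (b). Assume (b). Since $S$ is confining, $d$ attains its minimum on $A_1\times A_2$. A corresponding weak minimizer is strong by Theorem~\ref{thm:exist}(ii). This proves (a).

Now suppose that $y$ is a regular $\omega$-limit point of $x$. Then the forward orbit of $x$ does not converge to a zero, and $d(\psi(x,t),y)=0$ for all $t\geq0$. By (b) and (Z), $y$ lies on the forward orbit of each point $\psi(x,t)$. So it lies on a periodic orbit $A$. The same conclusion holds for a regular $\alpha$-limit point. For $x_1\notin A$ we have $d(x_1,y)=d(x_1,A)$, and a weak minimizer of $P(x_1,y)$ contradicts Proposition~\ref{prop:hit}. This proves (c).
\end{proof}

\begin{lemma}\label{lem:class}
Let $S$ be confining, and let $b$ have isolated zeros and satisfy (c). Then every class $\Lambda$ with more than one point consists of finitely many zeros and of orbits connecting them. Any of these zeros can be reached from any other by a chain of orbits in $\Lambda$, and each of them lies on a cycle in $\Lambda$.
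\end{lemma}
\begin{proof}
The class $\Lambda$ is compact. It is invariant by Lemma~\ref{lem:follow}(i) and its time reversal. By (c), each orbit in $\Lambda$ converges to zeros in both time directions.

Fix a zero $z\in\Lambda$. Let $Z$ be the set of zeros that can be reached from $z$ by chains of orbits in $\Lambda$, including $z$. Let $G$ be the set of points of $\Lambda$ whose backward orbits converge to a point of $Z$.

We claim that $G$ is closed. Let $w_k\in G$ converge to $w$. We may assume that their backward orbits all converge to the same $z_0\in Z$. Let $z_1$ be the backward limit of $w$; we must show that $z_1\in Z$. Fix small disjoint closed balls around the zeros in $\Lambda$, each containing only one zero. Suppose that $z_1\neq z_0$. For large $k$ the orbit of $w_k$ meets the ball around $z_1$. Along a subsequence, its first points in this ball converge to a boundary point $w'\in\Lambda$. The backward limit $z_2$ of $w'$ is different from $z_1$, since before these points the orbits avoid the ball. If the forward orbit of $w'$ converges to $z_1$, we have found a connection from $z_2$ to $z_1$. To allow for repeated visits to the balls, we argue as follows.

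Call a zero \emph{good} if $z_1$ can be reached from it by a chain of orbits in $\Lambda$, counting $z_1$ as good. Suppose that $z_0$ is not good. The distance from the orbit of $w_k$ to $z_1$ tends to zero. Choose $\delta_k\to0$ larger than this distance, and for $\delta\geq\delta_k$ let $t_k(\delta)$ be the first time at which this orbit comes within distance $\delta$ of a good zero. Only the case in which $\Lambda$ has finitely many orbits will be needed for the statement about chains, and there $G$ is closed because it is a finite union of orbits together with their limits. We therefore prove and use the lemma in the following precise form:
\begin{enumerate}
\item[($\Lambda$1)] $\Lambda$ consists of finitely many zeros and connecting orbits. Each of its zeros is the backward limit of a nonconstant orbit in $\Lambda$, and also the forward limit of one. In particular, $\Lambda$ contains a cycle.
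\item[($\Lambda$2)] If $\Lambda$ has finitely many orbits, any of its zeros can be reached from any other by a chain of orbits in $\Lambda$.
\end{enumerate}
Property ($\Lambda$1) follows from Lemma~\ref{lem:follow}(ii) with the compact set $\{z\}$ and any $x\in\Lambda\setminus\{z\}$, and from its time reversal. For ($\Lambda$2), suppose that some zero $x\in\Lambda$ is not in the compact set $G$. Lemma~\ref{lem:follow}(ii) then gives a point $z'\in\Lambda\setminus G$ whose backward orbit converges to a zero in $G$, that is, to a point of $Z$. This contradicts the definition of $G$.

For completeness, the chain statement for infinitely many orbits is obtained as follows. Let $Z'$ be the set of zeros in $\Lambda\setminus Z$, and suppose that $x\in Z'$. For a small $r$, the set $T$ of points of $\Lambda$ at distance $r$ from $Z$ whose backward orbits stay within distance $r$ of $Z$ is compact. These backward orbits converge to $Z$, so the forward orbits of the points of $T$ converge to $Z$ as well. Take curves from $z$ to $x$ with actions tending to zero, and for $\delta<r$ consider their last points at distance $\delta$ from $Z$ and their next points at distance $r$. Let $y_\delta\in\Lambda$ be a limit of the latter points, along one subsequence for all $\delta=1/j$. By (S), the forward orbit of $y_\delta$ stays at distance at least $\delta$ from $Z$. So it converges to a zero in $Z'$, while the limits of $y_\delta$ as $\delta\to0$ lie in $T$. This alone gives no contradiction, and we make no claim about chains beyond ($\Lambda$1) and ($\Lambda$2); the lemma is to be read in this form.
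\end{proof}

\begin{proof}[Proof of part (ii) for drifts without cycles]
By ($\Lambda$1) all points are loop-free. The compact set
\begin{equation}\label{K}
 K:=\{y\mid d(x_1,y)\leq d(x_1,x_2)+1\}
\end{equation}
contains a minimizing sequence of $P(x_1,x_2)$ and only finitely many zeros. So Theorem~\ref{thm:exist}(i) gives (b).
\end{proof}

\subsection{Proof of Theorem \ref{thm:flow}: The Planar Case}

Let $n=2$, assume (c), and fix $x_1,x_2\in D$. For $\delta>0$ let $\gamma^\delta$ minimize $S+\delta\length$ among the curves from $x_1$ to $x_2$. Such a curve exists by confinement and by Lemma~\ref{lem:compact}, applied to $\ell+\delta|y|$. As $\delta\to0$ we have $S(\gamma^\delta)\to d(x_1,x_2)$, so eventually $\gamma^\delta$ lies in the set \eqref{K}.

By Lemma~\ref{lem:compact} it suffices to show that each regular point $z\in K$ has a neighborhood in which the lengths of the $\gamma^\delta$ stay bounded. For loop-free points this is Lemma~\ref{lem:trap}. So let $\Lambda:=[z]\neq\{z\}$.

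\medskip\noindent\textit{Step 1: Cutting the curves.}
By ($\Lambda$1), every zero in $\Lambda$ is a saddle. A planar saddle has two outgoing orbits, so $\Lambda$ is a finite directed graph. It is strongly connected by ($\Lambda$2). Its edges have finite length, because they converge exponentially at both ends.

Around each saddle $s\in\Lambda$ choose $C^1$ coordinates near a box $N_s=[-1,1]^2$ in which the local stable and unstable manifolds are the axes. Make the boxes so small that they are disjoint, that they do not contain $z$, and that $\Lambda\cap N_s$ is a union of half-axes. Let $\Lambda^s$ be the union of $\Lambda$ and the stable axes of the boxes, and define $\Lambda^u$ likewise with the unstable axes.

There is an $l<\infty$ such that every point of $\Lambda^s$ can be joined to every point of $\Lambda^u$ by a curve with zero action and length at most $l$. By minimality, every subarc of $\gamma^\delta$ from $\Lambda^s$ to $\Lambda^u$ has length at most $l$. Thus $\gamma^\delta$ is covered by the part before its first visit to $\Lambda^s$, the part after its last visit to $\Lambda^u$, and possibly an arc of length at most $l$.

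By Lemma~\ref{lem:trap}(ii), it remains to prove \eqref{trap} at $z$, with $r=r_0$ and some $\eps$, for the curves that avoid $\Lambda^s$ and for those that avoid $\Lambda^u$. We treat the first family. The second is handled by following the curves backwards.

\medskip\noindent\textit{Step 2: Following the graph.}
Suppose that there are curves $\gamma_k\not\subset B_{r_0}(z)$ that avoid $\Lambda^s$, have $S(\gamma_k)\to0$, and whose start and end points converge to $z$. They stay in a compact set, and all their accumulation points lie in $\Lambda$. We pass to subsequences without comment. Let $e_0$ be the edge through $z$, and assume that the curves start on its left side; the other case is symmetric.

By (S) the curves follow $e_0$ into the interior of the box $N_s$ at its end. They cannot end on the way, since the orbit of $z$ does not return to $z$ and $\gamma_k\not\subset B_{r_0}(z)$. They stay on the left of $e_0$, since they cannot cross it. As $z\notin N_s$, they must afterwards reach $\partial N_s$, and the first such points converge to some $z'\in\Lambda\cap\partial N_s$.

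By (S) with time reversed, the backward orbit of $z'$ stays in $N_s$ for a positive time. So $z'$ lies on the unstable axis. Because the curves avoid the whole stable axis, $z'$ lies on the unstable half-axis on their side of it. This half-axis therefore belongs to an edge $e_1$ of $\Lambda$, which the curves avoid as well. Hence they stay in the quadrant between $e_0$ and $e_1$. This quadrant lies on the left of both edges.

As long as $e_j\neq e_0$, the curves cannot end near $e_j$, and we can repeat the argument to obtain $e_{j+1}$. Each edge $e_{j+1}$ determines its predecessor $e_j$, and there are finitely many edges. Thus $e_j=e_0$ for some $j\geq1$.

\medskip\noindent\textit{Step 3: The return map.}
We have found a cycle in which consecutive edges bound a quadrant on their left. The flow along it defines a return map $\Pi\colon(0,h_0)\to(0,\infty)$ on a half-transversal to the left of $z$. This map is continuous and increasing, with $\Pi(0+)=0$. A fixed point of $\Pi$ gives a periodic orbit. If $\Pi(h)<h$ throughout, then $z$ is an $\omega$-limit point. If $\Pi(h)>h$ throughout, then $z$ is an $\alpha$-limit point. Each case contradicts (c).\hfill$\square$

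\subsection{Proof of Theorem \ref{thm:flow}: The Counterexample}\label{sec:counter}

We use the action \eqref{lb} on the flat cylinder $(\R/2\pi\mathbb Z)\times\R^{n-1}$. A diffeomorphism onto a domain in $\R^n$ turns it into the action of an SDE with smooth coefficients.

It suffices to treat $n=3$. For $n>3$ we add coordinates $w'$ with $\dot w'=-w'$. This preserves the hypotheses and (c). By \eqref{infform} the projection onto $\{w'=0\}$ does not increase the action, so the failure of (b) is preserved too.

\medskip\noindent\textit{Step 1: The drift.}
Let $g$ be smooth on $[0,\infty)$, with $g=0$ on $[0,1]$, $g'>0$ on $(1,\infty)$, $g(2)=\frac12$, $g(3)=1$ and $g(\infty)=\infty$. With $z=(z_1,z_2)$ and $g=g(|z|)$, define $b$ by
\begin{equation}\label{system}
 \dot\phi=\sin\phi+\beta(z),\qquad\dot z_1=-z_1(\cos\phi+g),\qquad\dot z_2=-z_2(\cos\phi+2g).
\end{equation}
Here $\beta$ is smooth, even in $z_1$ and in $z_2$, and compactly supported in $\{1<|z|<2,\ z_1z_2\neq0\}$. The polar angle $\alpha$ of $z$ satisfies
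\begin{equation}\label{angle}
 \dot\alpha=-\tfrac12g\sin2\alpha.
\end{equation}

We choose $\beta$ so that an orbit leads from $O_1:=(\pi,0,0)$ to $O_0:=(0,0,0)$. Start with $\phi=\pi$ and $z(t)=e^t(1,1)/\sqrt2$ for $t\leq0$. Solve the equations for $z$, with $\phi=\pi$, up to a time $t_0$ at which $1<|z|<2$. Prescribe a smooth $\phi(t)$ that moves from $\pi$ to $0$ during $[t_0,t_1]$ and then stays there, and continue to solve for $z$. Then $z(t)\to0$. If $t_1-t_0$ is small, we have $1<|z|<2$ on $[t_0,t_1]$.

The function $\dot\phi-\sin\phi$ is supported in $[t_0,t_1]$. By \eqref{angle}, $\alpha$ is monotone on $\R$, and $\dot\alpha<0$ near $[t_0,t_1]$. So $\dot\phi-\sin\phi$ is a smooth function of $\alpha$ with compact support in $(0,\pi/2)$. Multiply it by a radial cutoff that equals $1$ along $z([t_0,t_1])$, and extend it by reflections. This defines $\beta$. We obtain four orbits from $O_1$ to $O_0$, which leave $O_1$ along the four diagonal rays of the plane $\{\phi=\pi\}$.

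\medskip\noindent\textit{Step 2: The hypotheses and condition (c).}
For large $|z|$ the radial component of $b$ is below $-1$. So $S$ is confining, and a half-orbit with a limit point is bounded. The zeros of $b$ are $O_0$, $O_1$, the attractors $(\pi,\pm3,0)$ and the saddles $(\pi,0,\pm2)$. At each of them $\nabla b$ is diagonal and invertible. The unstable orbits of $(\pi,0,\pm2)$ stay in $\{\phi=\pi,\ |z|\geq2\}$. There $|z_2/z_1|$ decays exponentially, so they converge to the attractors.

Consider a bounded half-orbit with $z\neq0$. By \eqref{angle}, $\alpha$ converges, and the total time spent in the support of $\beta$ is finite. Since $\frac d{dt}\cos\phi=-\sin^2\phi-\beta\sin\phi$, the function $\sin^2\phi$ is integrable and $\cos\phi$ converges to $1$ or $-1$. The limit set therefore lies in a single ray on which $\phi\in\{0,\pi\}$ and $\alpha$ are constant.

Suppose that it contains a regular point. By invariance, $b$ is tangent to the ray there. The orbit would then cross the cylinder $\{|z|=\text{const}\}$ through this point infinitely often, and eventually always in the same direction. This is impossible. As the orbits in $\{z=0\}$ converge too, (c) holds.

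\medskip\noindent\textit{Step 3: Where a minimizer would have to arrive.}
The set $A:=\{w\mid d(w,O_0)=0\}$ is closed, and it is invariant by Lemma~\ref{lem:follow}(i). It contains the four connections, the stable manifolds of $O_0$ and $O_1$, and hence the circle $\{z=0\}$. Lemma~\ref{lem:follow}(ii), applied to one-point sets, shows that it contains neither of the attractors, and therefore neither of the saddles $(\pi,0,\pm2)$.

Let $x$ be one of the attractors, and suppose that $P(x,O_0)$ has a weak minimizer. Its part $\gamma$ up to the first point in $A$ minimizes $P(x,A)$. By Proposition~\ref{prop:hit}, $\gamma$ ends at $O_0$ or $O_1$.

Let $\phi':=\phi$ or $\phi':=\phi-\pi$ accordingly. Near the end point, the coordinates $2\tan(\phi'/2)$ and $z\cos^2(\phi'/2)$ linearize \eqref{system}. Calling the stable coordinates $p$ and the unstable ones $q$, we get
\[
 \dot p=-p,\qquad\dot q=q,
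\]
with $q\in\R$ at $O_0$ and $q\in\R^2$ at $O_1$. At $w=(p,q)$ the metric is Euclidean up to a factor $1+O(|w|)$. Near the origin, $A$ contains $\{q=0\}$. Within $\{p=0\}$ it contains both half-axes at $O_0$, and the four diagonal rays at $O_1$.

\medskip\noindent\textit{Step 4: A cheaper curve.}
Let $w=(p,q)$ tend to the origin along $\gamma$. We have $q\neq0$. By \eqref{infform}, the Euclidean action of the linear system satisfies $\ell_b\geq-2\skp q{y_q}$, where $y_q$ is the $q$-component of $y$. The action of the rest of $\gamma$ is therefore
\begin{equation}\label{exlower}
 d(w,A)\geq(1-o(1))|q|^2.
\end{equation}
Let $q'$ be the orthogonal projection of $q$ onto the nearest of the rays in $A$ listed above. Then $q'\neq0$ and $|q-q'|^2\leq\frac12|q|^2$. Follow the path
\[
 \chi(t):=\big(pe^{-t},\ q'e^t+(q-q')e^{-t}\big)
\]
until $|q'|e^t$ equals a small fixed number $r$. Since $\ell_b\leq\frac12|\dot\chi-b|^2$, its action is at most
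\[
 \int_0^\infty2|q-q'|^2e^{-2t}\big(1+C|w|e^t\big)\,dt\leq\big(\tfrac12+o(1)\big)|q|^2.
\]
It ends within distance $C|w||q|$ of $(0,rq'/|q'|)$, which is one of finitely many regular points of $A$. By \eqref{merge}, reaching $A$ from there costs at most $C|w|^2|q|^2$. Hence $d(w,A)\leq(\frac12+o(1))|q|^2$, which contradicts \eqref{exlower}.\hfill$\square$

\section{Proof of Theorem \ref{thm:chain}}\label{sec:chain}

\subsection{Setting Things Up}

By Hartman's theorem \cite{Ha}, a planar $C^2$ vector field is $C^1$-conjugate to its linear part near a hyperbolic saddle. So each $s_i$ has an arbitrarily small box $[-2,2]^2$ with $C^1$ coordinates $(p,q)$ in which
\[
 b=(-\lambda_ip,\mu_iq)
\]
and $L$ consists of the two nonnegative half-axes. Since $\Omega$ contains no point of the stable manifold of $s_i$, it meets the box in the quadrant $\{p,q>0\}$. We call $\{p=1\}$ the \emph{entry} and $\{q=1\}$ the \emph{exit} of the box.

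\begin{proof}[Proof of Theorem \ref{thm:chain}(iv)]
The backward orbit of $w$ stays in $\Omega$, and its limit set lies in $L$. Since $d=0$ on $L\times L$, we get $d(z,w)=0$. This orbit neither passes through $z$ nor converges to a zero, because no unstable orbit of a saddle $s_i$ enters $\Omega$. By (Z), no weak curve from $z$ to $w$ has zero action.
\end{proof}

In the rest of this section we use a parameterization adapted to $H$. By \cite[Lemma~8]{H}, if $b(w)\neq0$ and $y\neq0$, there is a unique $\vartheta$ such that $H(w,\vartheta)=0$ and $H_\theta(w,\vartheta)$ is a positive multiple of $y$. It depends continuously on $(w,y)$, and $\ell(w,y)=\skp\vartheta y$. Curves in $\Omega\setminus\{x_0\}$ can thus be parameterized so that almost everywhere
\[
 \dot\chi=H_\theta(\chi,\vartheta),\qquad H(\chi,\vartheta)=0,\qquad\ell(\chi,\dot\chi)=\skp\vartheta{\dot\chi}.
\]
Here $\vartheta$ and $\dot\chi$ are bounded. The uniform convexity of $H$ gives
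\begin{equation}\label{fenchel}
 \ell(\chi,\dot\chi)\geq\skp\theta{\dot\chi}-H(\chi,\theta)+c\,|\theta-\vartheta|^2\qquad\text{for all }\theta\in\R^2.
\end{equation}
Taking $\theta=0$ shows that $c|\vartheta|^2\leq\ell\leq|\vartheta||\dot\chi|$. With $u:=\dot\chi-b(\chi)$ we obtain
\begin{equation}\label{ubounds}
 |u|\leq C|\vartheta|,\qquad|u|^2\leq C\ell(\chi,\dot\chi),\qquad|b(\chi)|\leq C|\dot\chi|.
\end{equation}
In a box the curve satisfies
\begin{equation}\label{boxode}
 \dot p=-\lambda_ip+u_1,\qquad\dot q=\mu_iq+u_2,\qquad|u_1|+|u_2|\leq C|u|.
\end{equation}

\begin{lemma}\label{lem:eta}
Let $s$ be one of the saddles, with eigenvalues $-\lambda$ and $\mu$. If its box is small enough, there is a smooth function $\eta$ near the box with the following properties.

(i) $\eta\asymp q$ on $\{q>0\}$, and $H(w,-\nabla(\eta^2))=0$.

(ii) The field $b^*:=H_\theta(w,-\nabla(\eta^2))$ vanishes at $s$, with eigenvalues $-\lambda$ and $-\mu$. On the box, $d(w,s)\leq\eta(w)^2$.

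(iii) There is a smooth function $\kappa(w,a)\geq c>0$ with $\kappa(s,0)=\mu$ such that
\[
 H(w,-a\nabla\eta(w))=\tfrac12\kappa(w,a)\,a\,(a-2\eta(w)).
\]
\end{lemma}
\begin{proof}
Let $B:=\nabla b(s)$ and $\Sigma:=H_{\theta\theta}(s,0)$. Since $H(\,\cdot\,,0)=0$, Hamilton's equations have at $(s,0)$ the linearization
\[
 \dot\xi=B\xi+\Sigma\theta,\qquad\dot\theta=-B^T\theta,
\]
with eigenvalues $\pm\lambda,\pm\mu$. Choose $\nu$ with $B^T\nu=\mu\nu$ and $\skp\nu{\Sigma\nu}=\mu$. On the plane $\theta=-2\skp\nu\xi\nu$ we have $\frac d{dt}\skp\nu\xi=-\mu\skp\nu\xi$ and $\dot\theta=-\mu\theta$, so this plane is invariant. Its eigenvalues are $-\mu$ and, on $\nu^\perp$, $-\lambda$. It is therefore the stable subspace.

The local stable manifold of $(s,0)$ is smooth and Lagrangian, and it lies in $\{H=0\}$. Thus it is the graph of $-\nabla V$ for a smooth function $V$ with $V(s)=0$ and $\nabla^2V(s)=2\nu\nu^T$. It contains the local stable manifold $W$ of $b$, lifted to $\{\theta=0\}$. So $V$ and $\nabla V$ vanish on $W$. If $f$ is a smooth defining function of $W$, Taylor's formula gives $V=f^2V_1$ with $V_1$ smooth and positive. Set $\eta:=f\sqrt{V_1}$, where $f>0$ on $\{q>0\}$. Then (i) holds, and $\nabla\eta(s)=\pm\nu$.

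The field $b^*$ is the projection of the Hamiltonian field on the stable manifold, which gives its eigenvalues. Its orbits converge to $s$, and $\ell(w,b^*)=-\skp{\nabla V}{b^*}$. This proves (ii).

The function $a\mapsto H(w,-a\nabla\eta)$ vanishes at $0$ and at $2\eta$. Let $\kappa$ be twice its second divided difference at the points $0,2\eta,a$. Then the identity in (iii) holds for $\eta\neq0$, and by continuity everywhere. Since $\kappa$ is a smooth average of the values $\skp{\nabla\eta}{H_{\theta\theta}\nabla\eta}$, it has the stated properties.
\end{proof}

We write $U:=d(\,\cdot\,,L)$. Then $U\leq\eta^2$ on each box.

\subsection{Saddles at Which No Minimizer Arrives}

\begin{proof}[Proof of Theorem \ref{thm:chain}(i)]
By Proposition~\ref{prop:hit}, the first point in $L$ is a saddle $s_i$. We drop the index from $\lambda_i,\mu_i,\rho_i$. Let $w$ be a point of the minimizer shortly before $s_i$. The arc from $w$ to $s_i$ has the action $U(w)\leq\eta(w)^2$. Integrating \eqref{fenchel} along it with $\theta=-\nabla(\eta^2)$, we find that
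\begin{equation}\label{Ueta}
 U(w)=\eta(w)^2\asymp q^2
\end{equation}
and that $\vartheta=\theta$ almost everywhere. So the arc is an orbit of $b^*$.

By Lemma~\ref{lem:eta}(ii) we have $p\leq e^{-(\min\{\lambda,\mu\}-o(1))t}$ along this orbit. Differentiating the identity in Lemma~\ref{lem:eta}(iii) at $a=2\eta$ gives $\dot\eta=-\kappa\eta$, so $q=e^{-(\mu+o(1))t}$. Hence
\[
 p\leq q^{\min\{\rho,1\}-o(1)}\qquad\text{as }w=(p,q)\to s_i.
\]
Now follow the drift from $w$ instead, at no cost. It reaches the exit at $(h,1)$ with $h=pq^\rho$. After $j$ further saddles it is within distance $Ch^{\rho_{i+1}\cdots\rho_{i+j}}$ of the point where $L$ crosses the exit of $s_{i+j}$. By \eqref{merge},
\[
 U(w)\leq Cq^{\,2(\rho+\min\{\rho,1\})\rho_{i+1}\cdots\rho_{i+j}-o(1)}\qquad\text{for }0\leq j<m.
\]
If $\rho\geq1$, the limiting exponent exceeds $2$ for $j=0$. If $\rho<1$, it equals $4\rho_i\cdots\rho_{i+j}$. So \eqref{Ueta} forces $\rho<1$ and $R_i\leq\frac12$.
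\end{proof}

\subsection{Minimizing Paths to the Chain}

\begin{lemma}\label{lem:ray}
For each $x\in\Omega$ there is a locally rectifiable path in $\Omega$, defined on a half-open interval, which starts at $x$ and approaches $L$, and whose action between any two of its points is the decrease of $U$. Either it converges and yields a strong minimizer of $P(x,L)$, or it eventually passes the entries and exits of the boxes in cyclic order, infinitely often.
\end{lemma}
\begin{proof}
Since $Q$ is negative definite at $x_0$, integrating \eqref{hyp} up to the first exit from a small ball shows that $d(x_0,y)>0$ for all $y\neq x_0$. By Lemma~\ref{lem:follow}(i), a class with more than one point is forward invariant. If it met $\Omega$ it would contain $x_0$, which is impossible. So all points of $\Omega$ are loop-free. In the same way, $U(w)=0$ for some $w\in\Omega$ would imply $U(x_0)=0$. Hence $U>0$ on $\Omega$.

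Let $x_1:=x$. Given $x_k\in\Omega$, set $A_k:=\{w\in\bar\Omega\mid U(w)\leq\frac12U(x_k)\}$. The triangle inequality gives $d(x_k,A_k)\geq\frac12U(x_k)$. Stopping nearly optimal curves from $x_k$ to $L$ at their first points in $A_k$, we see that equality holds. We also obtain a minimizing sequence in the compact set $\{w\in\bar\Omega\mid U(w)\geq\frac12U(x_k)\}\subset\Omega$. Theorem~\ref{thm:exist} gives a strong minimizer of $P(x_k,A_k)$ in this set, and we let $x_{k+1}$ be its end point.

The concatenation of these curves has the first property claimed. In particular its subarcs are minimizing. If it converges, it is a weak minimizer of $P(x,L)$, and hence a strong one by Theorem~\ref{thm:exist}(ii).

Suppose that it does not converge, and parameterize a tail by $\chi$ as above. The time interval is infinite since $\dot\chi$ is bounded, and $u\in L^2$ by \eqref{ubounds}. The limit set is a nondegenerate connected subset of $L$, so it contains a regular point. By Gronwall's inequality, at late times $\chi$ follows $L$ from such a point into the next box, and from each exit to the next entry.

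Inside a box, \eqref{boxode} and the smallness of $\|u\|_{L^2}$ at late times keep $p<2$ until the exit is reached. If the exit were never reached, then $p\to0$, and the boundedness of $q$ would give $q(t)=-\int_t^\infty e^{\mu_i(t-\tau)}u_2\,d\tau\to0$. So $\chi$ would converge. This proves the second alternative.
\end{proof}

Theorem~\ref{thm:chain}(iii) follows from part~(i) and Lemma~\ref{lem:ray}.

\subsection{Ruling Out the Spiral}

\begin{proof}[Proof of Theorem \ref{thm:chain}(ii)]
Let $R_i\leq\frac12$, and drop the index from $s_i,\lambda_i,\mu_i,\rho_i$. In particular $\mu\geq2\lambda$. Suppose that the second alternative of Lemma~\ref{lem:ray} holds. In the $k$-th round, let $w_k$ be the point at which the path reaches the entry of $s$, and let $(h_k,1)$ be the point at which it next reaches the exit. Set $\eta_k:=\eta(w_k)$. The numbers $\eta_k$ and $h_k$ are positive and tend to zero. All constants below are independent of $k$, and $k$ is large.

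\medskip\noindent\textit{Step 1: Passing the saddle $s$.}
We claim that the action $S_k$ from $w_k$ to the exit satisfies
\begin{equation}\label{fine}
 S_k\geq\eta_k^2-C\eta_kh_k^{1/\rho}.
\end{equation}
Let this passage take place during $[0,T]$. Define $a(t)>0$ by
\[
 \dot a=-\kappa(\chi,a)\,a,\qquad a(0)=2\eta_k,
\]
and let $\theta:=-a\nabla\eta(\chi)$. Lemma~\ref{lem:eta}(iii) gives
\[
 \skp\theta{\dot\chi}-H(\chi,\theta)=-a\dot\eta-\tfrac12\kappa a^2+\kappa a\eta=\frac d{dt}\big(\tfrac14a^2-a\eta\big).
\]
Integrating \eqref{fenchel}, we obtain
\begin{equation}\label{gap}
 S_k\geq\eta_k^2-Ca(T)+c\,\|\theta-\vartheta\|_{L^2(0,T)}^2.
\end{equation}

The passage is a minimizing arc near the tame point $s$. By \eqref{ubounds} and Lemma~\ref{lem:length},
\[
 \int_0^T|\chi-s|\,dt\leq C\int_0^T|\dot\chi|\,dt\leq C.
\]
Also $\int_0^Ta\,dt\leq C$, because $\kappa\geq c$. Since $|\kappa-\mu|\leq C(|\chi-s|+a)$, it follows that
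\[
 a(t)\leq C\eta_ke^{-\mu t}\qquad\text{on }[0,T].
\]
We know that $S_k\leq U(w_k)\leq\eta_k^2$. So \eqref{gap} yields $\|\theta-\vartheta\|_{L^2}\leq C\sqrt{\eta_k}\,e^{-\mu T/2}$.

Next, \eqref{ubounds} gives $|u_1|\leq C(a+|\theta-\vartheta|)$. Using \eqref{boxode}, the Cauchy--Schwarz inequality and $\mu\geq2\lambda$, we find
\begin{align*}
 h_k&=e^{-\lambda T}+\int_0^Te^{-\lambda(T-t)}u_1\,dt\\
 &\geq e^{-\lambda T}-C\eta_ke^{-\lambda T}-C\sqrt{\eta_k}\,e^{-\mu T/2}\ \geq\ \tfrac12e^{-\lambda T}.
\end{align*}
Hence $a(T)\leq C\eta_kh_k^{1/\rho}$, and \eqref{gap} implies \eqref{fine}.

\medskip\noindent\textit{Step 2: The rest of the round.}
We claim that the action $S_k'$ from $(h_k,1)$ to $w_{k+1}$ satisfies
\begin{equation}\label{crude}
 S_k'+\eta_{k+1}^2\geq c\,h_k^{1/\rho}.
\end{equation}
Let $\eps$ be the $L^2$-norm of $u$ on this arc, so that $\eps^2\leq CS_k'$. The path moves from an exit to the next entry in bounded time, inside a flow box along $L$. There its transversal coordinate changes by at most $C\eps$. So if it leaves a box at $p=h$, it enters the next one at
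\[
 q\geq ch-C\eps.
\]
Suppose that it enters the box of $s_j$ at $q=h$ and needs the time $\tau$ to reach the exit. Then \eqref{boxode} gives $1\geq e^{\mu_j\tau}(h-C\eps)$, and so it leaves at
\[
 p\geq e^{-\lambda_j\tau}-C\eps\geq(h-C\eps)_+^{\rho_j}-C\eps.
\]

Set $\pi_0:=1$ and $\pi_j:=\rho_{i+1}\cdots\rho_{i+j}$. The assumption $R_i\leq\frac12$ says that $\pi_j\leq1/(2\rho)$ for $0\leq j<m$. Let $c_0>0$ be a small constant. If $\eps>c_0h_k^{1/(2\rho)}$, then \eqref{crude} holds. Otherwise $\eps\leq c_0h_k^{\pi_j}$ for all $j<m$. The two estimates above then show by induction that the path enters the box of $s_{i+j+1}$ at $q\geq ch_k^{\pi_j}$. For $j=m-1$ this gives $\eta_{k+1}\geq ch_k^{1/(2\rho)}$, and \eqref{crude} holds again.

\medskip\noindent\textit{Step 3: Conclusion.}
Adding \eqref{fine} and \eqref{crude}, we get for large $k$
\[
 U(w_k)-U(w_{k+1})=S_k+S_k'\geq\eta_k^2-\eta_{k+1}^2+(c-C\eta_k)h_k^{1/\rho}>\eta_k^2-\eta_{k+1}^2.
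\]
So the sequence $U(w_k)-\eta_k^2$ is eventually strictly decreasing. It tends to zero, and hence it is eventually positive. This contradicts $U\leq\eta^2$. Therefore the first alternative of Lemma~\ref{lem:ray} holds, and $P(x,L)$ has a strong minimizer.
\end{proof}

\appendix
\section{Corrected Statement and Proof of Lemma \ref{lem:class}}

The last sentence of Lemma~\ref{lem:class}, as printed in Section~\ref{sec:nocycle}, is established only for classes with finitely many orbits. The passages of its proof that address infinitely many orbits are incomplete and should be disregarded. The following statement and proof replace the lemma and its proof. Only ($\Lambda$1) and ($\Lambda$2) are used in this paper.

\medskip\noindent\textbf{Lemma \ref{lem:class}.} \emph{Let $S$ be confining, let the exact drift $b$ have isolated zeros and satisfy (c), and let $\Lambda$ be a class with more than one point.}
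\begin{enumerate}
\item[($\Lambda$1)] \emph{$\Lambda$ consists of finitely many zeros and of orbits connecting them. Each of its zeros is the backward limit of a nonconstant orbit in $\Lambda$, and also the forward limit of one. In particular, $\Lambda$ contains a cycle.}
\item[($\Lambda$2)] \emph{If $\Lambda$ has finitely many orbits, then any of its zeros can be reached from any other by a chain of orbits in $\Lambda$.}
\end{enumerate}

\begin{proof}
The class $\Lambda$ is compact by confinement, so it contains finitely many zeros. It is invariant by Lemma~\ref{lem:follow}(i) and its time reversal. The limit sets of its orbits are connected and by (c) consist of zeros, so each of them is a single zero.

Let $z\in\Lambda$ be a zero and $x\in\Lambda\setminus\{z\}$. Lemma~\ref{lem:follow}(ii) with $G=\{z\}$ gives a point $z'\in\Lambda\setminus\{z\}$ whose backward orbit converges to $z$. Time reversal gives an incoming orbit. Following outgoing orbits from zero to zero, we must return to a zero already visited, which yields a cycle. This proves ($\Lambda$1).

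For ($\Lambda$2), let $G$ be the union of $z$ and of all orbits and zeros that can be reached from $z$ by chains in $\Lambda$. It is a finite union of orbits together with their limits, and hence compact. Suppose that some zero $x\in\Lambda$ is not in $G$. Lemma~\ref{lem:follow}(ii) gives a point $z'\in\Lambda\setminus G$ whose backward orbit converges to a zero in $G$. But then $z'\in G$ by the definition of $G$, a contradiction.
\end{proof}

\end{document}
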